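\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Refined stable restriction theorems]{Sharp refined restriction theorems for stable sheaves of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a stable reflexive sheaf on a smooth complex projective variety of dimension $n\geq 3$. We show that, once $d$ exceeds a bound which does not involve the Chern classes of $E$, the hypersurface sections of degree $d$ on which $E$ is not stable form a set of codimension at least $\binom{d+n-2}{n-2}$. This number is optimal in every rank. We also determine, up to a constant independent of $d$, the least codimension of a family of such sections with no base locus of dimension $n-2$. Both results come from a lifting theorem for destabilizing subsheaves, valid in families of codimension at most $\varepsilon d^n$.
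\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected complex projective variety of dimension $n\geq 3$, let $H$ be a very ample divisor, $h:=H^n$, and let $E$ be a stable reflexive sheaf of rank $r\geq 2$ on $X$. We are interested in the divisors $D\in|dH|$ for which $E|_D$ is not stable.

For $d\gg0$ a general $D$ is not among them, by Mehta and Ramanathan \cite{MR84}. Flenner \cite{Fl84} proved the analogue for semistability with a bound on $d$ which depends on $E$ only through its rank, and Balaji and Koll\'ar \cite{BK11}, working on surfaces, obtained such a bound for stability. By Bogomolov \cite{Bo94} and Langer \cite{La04}, $E|_D$ is stable for every normal $D$ if $d$ is large compared with the discriminant of $E$. These theorems give no estimate for the size of the set of exceptions when $d$ is fixed and the discriminant is arbitrary.

Such estimates are known for hyperplane sections and rank 2 bundles on two threefolds. Coand\u{a} \cite{Co92} treated $\PP^3$, refining the theorem of Barth \cite{Ba77}. Coand\u{a} and Faenzi \cite{CF11} treated the smooth quadric, refining the theorem of Ein and Sols \cite{ES84}. In both cases the exceptions have codimension $\geq 2$, unless the bundle belongs to an explicit list. Here we find the exact bound for all varieties and all ranks, in every degree which is large compared with $n$, $h$ and $r$.

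\begin{thm}\label{T:codim}
There is an integer $d_0=d_0(n,h,r)$ with the following property. For $d\geq d_0$, the divisors $D\in|dH|$ such that either $D$ is not normal or $E|_D$ is not stable form a closed subset of codimension at least
\[
\binom{d+n-2}{n-2}.
\]
If a component of this subset has exactly this codimension and its general member is normal, then it consists of all the divisors containing a fixed linear space $\PP^{n-2}\subset X$.
\end{thm}

On a threefold, for instance, the codimension is at least $d+1$, and the extremal families are formed by the surfaces through a line. The bound is attained on $\PP^n$ for all $n$, $r$ and $d$ (Example~\ref{E:linear}).

Families whose members have no common subvariety of dimension $n-2$ are much smaller. For $0\leq e\leq d+1$ put
\[
N(d,e):=\sum_{i=0}^{e-1}\binom{d-i+n-2}{n-2}=\binom{d+n-1}{n-1}-\binom{d-e+n-1}{n-1}.
\]
This is the number of conditions imposed on forms of degree $d$ by a hypersurface of degree $e$ in $\PP^{n-1}$. The bound of Theorem~\ref{T:codim} is $N(d,1)$.

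\begin{dfn}
A \emph{non-stable family} for $E$ is an irreducible closed subvariety $\Sigma\subset|dH|$ whose general member $D$ is normal and has the property that $E|_D$ is not stable. A saturated subsheaf $A\subset E$ with $0<\rk A<r$ \emph{destabilizes $E$ on $D$} if the saturation of $A|_D$ in $E|_D$ has slope $\geq\mu(E|_D)$.
\end{dfn}

\begin{thm}\label{T:moving}
There is a constant $K=K(n,h,r)$ with the following property. If $\Sigma\subset|dH|$ is a non-stable family and no subvariety of dimension $n-2$ is contained in all its members, then
\[
\codim\Sigma\ \geq\ N(d,\lceil d/r\rceil)-K .
\]
\end{thm}

The right hand side is asymptotic to $\bigl(1-(1-1/r)^{n-1}\bigr)d^{n-1}/(n-1)!$. For all $n$, $r$ and $d$ there are such families on $\PP^n$ of codimension $N(d,\lceil d/r\rceil)-1$ (Example~\ref{E:pencil}), so only the constant $K$ can be improved.

The two theorems are deduced from a third one. It says that, up to a codimension proportional to $\dim|dH|$, the loss of stability is always caused by a subsheaf defined on the whole of $X$.

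\begin{thm}\label{T:lift}
There are constants $\varepsilon>0$ and $K$, depending only on $n,h,r$, with the following property. Let $d\geq K$ and let $\Sigma\subset|dH|$ be a non-stable family of codimension $c\leq\varepsilon d^n$. Then through a very general point of $\Sigma$ there passes an irreducible subvariety $\Sigma'\subset\Sigma$ with
\[
\dim\Sigma-\dim\Sigma'\leq Kd\,(1+c/d^{n-1})^{n-1},
\]
such that one and the same subsheaf $A\subset E$ destabilizes $E$ on the general member of $\Sigma'$.
\end{thm}

We have not computed the constants. Example~\ref{E:pencil} shows that $d_0$ has to exceed $r$. In particular, our theorems do not contain the results of \cite{Co92} and \cite{CF11}, where $d=1$.

Theorem~\ref{T:codim} resembles the explicit Noether--Lefschetz theorem of Green \cite{Gr89} and Voisin \cite{Vo88}. As in their work, we study the tangent space of $\Sigma$ as a linear system of small codimension. Its link with stability is the Standard Construction, recalled in Section~\ref{S:standard}. Section~\ref{S:aux} contains estimates for fixed divisors and for the singularities of subsheaves of $E$. Theorem~\ref{T:lift} is proved in Section~\ref{S:lift}, and Theorems~\ref{T:moving} and~\ref{T:codim} in Section~\ref{S:proof}. The examples are in Section~\ref{S:examples}.

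\subsection*{Notation and conventions}
(i) We embed $X$ by $|H|$ and put $V_j:=H^0(\cO_X(j))$, so that $\dim V_j\geq\binom{j+n}{n}$. The letter $K$ denotes positive constants depending only on $n,h,r$, whose value may change from one occurrence to the next. ``Large $d$'' means $d\geq K$.

(ii) Stability means slope stability. If $A$ is a torsion-free sheaf on a normal subvariety $Z\subset X$ of dimension $k\geq 1$, we put
\[
\deg A:=\frac{c_1(A)\cdot H^{k-1}}{Z\cdot H^k},\qquad \mu(A):=\frac{\deg A}{\rk A}.
\]
Thus $\deg\cO_Z(1)=1$ for every $Z$. We use freely the formula $\mu_{\max}(\mathcal Hom(F,G))=\mu_{\max}(G)-\mu_{\min}(F)$, see \cite[Thm.~3.1.4]{HL97}.

(iii) The sheaf $E$ is locally free in codimension 2, and $E|_D$ is torsion-free for every normal $D\in|dH|$. For a Weil divisor $Y$ on such a $D$ we write $e(Y):=Y\cdot H^{n-2}$. Hence $\deg\cO_D(Y)=e(Y)/(dh)$.

(iv) By a \emph{field} we mean a countable algebraically closed subfield $\kk$ of $\CC$ over which $X$, $H$ and $E$ are defined. The \emph{locus} of a point over $\kk$ is the smallest closed subvariety defined over $\kk$ which contains it. The point is then called a \emph{generic} point of its locus. Two generic points of the same variety are conjugate under $\mathrm{Aut}(\CC/\kk)$.

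\section{The Standard Construction}\label{S:standard}

The following construction goes back to Van de Ven, Grauert--M\"ulich and Barth; see \cite[Sect.~2]{CF11} for an account.

Let $\Sigma$ be a non-stable family. For a very general $D\in\Sigma$, choose a saturated subsheaf $F\subset E|_D$ with $0<\rk F<r$ and $\mu(F)=\mu_{\max}(E|_D)$, and let $G$ be the quotient. Then $F$ is semistable and $\mu_{\max}(G)\leq\mu(F)$. The reflexive sheaf $W:=\mathcal Hom(F,G^{**})$ therefore satisfies
\begin{equation}\label{W}
\rk W\leq r^2,\qquad \mu_{\max}(W)\leq 0 .
\end{equation}
Spreading out $F$, one obtains a smooth irreducible variety $B$, \'etale over $\Sigma$, and a family of such subsheaves $F_b\subset E|_{D_b}$, $b\in B$.

Let $\cD\subset X\times B$ be the set of pairs $(x,b)$ such that $x$ is a smooth point of $D_b$ at which $E$ and $(E|_{D_b})/F_b$ are locally free. Let $p:\cD\to X$ be the projection. Let $\mathbb G\to X$ be the Grassmann scheme of locally free quotients of $E$ of rank $\rk G$; it is projective over $X$. The family defines a morphism over $X$
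\[
\Phi:\cD\longrightarrow\mathbb G .
\]

Fix a general $b$ and write $D_b=D=\{f=0\}$. The tangent space of $B$ at $b$ is $U/\CC f$, where $U\subset V_d$ is a subspace with $\codim U=\codim\Sigma$. We call $U$ the \emph{affine tangent space}. The kernel of $\mathrm dp$ at $(x,b)$ is $\{g\in U\mid g(x)=0\}/\CC f$. Put
\[
M_U:=\ker\bigl(U\otimes\cO_D\longrightarrow\cO_D(d)\bigr).
\]
By generic flatness, the formation of this kernel commutes with restriction to a general fibre of $\cD\to B$. Hence the restriction of $\mathrm d\Phi$ to $\ker\mathrm dp$ gives a morphism
\[
\sigma:M_U\longrightarrow W,
\]
the \emph{second fundamental form}. It kills the section $f$ of $M_U$. It is first defined outside a subset of codimension 2 of $D$, and it extends because $W$ is reflexive.

We shall also need the classical output of this method. The first part of the next lemma is the Grauert--M\"ulich theorem, and the second part is a crude form of the Le~Potier--Simpson estimate.

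\begin{lem}\label{L:gm}
Let $Z\subset X$ be a normal subvariety of dimension $k\geq1$ and let $A$ be a torsion-free sheaf of rank $\rho\leq r^2$ on $Z$, with $\mu_{\max}(A)\leq\nu$.

\emph{(i)} If $Z'$ is a general linear section of $Z$ of positive dimension, then $\mu_{\max}(A|_{Z'})\leq\nu+\rho$.

\emph{(ii)} If $\nu\geq0$, then $h^0(A)\leq K\,(Z\cdot H^k)\,(\nu+1)^k$.
\end{lem}

\begin{proof}
(i) One may assume that $A$ is semistable. By \cite[Thm.~3.1.2]{HL97}, consecutive slopes in the Harder--Narasimhan filtration of $A|_{Z'}$ then differ by at most 1 in our normalization.

(ii) Let $Z'$ be a general hyperplane section. Since $H^0(A(-j))=0$ for $j>\nu$,
\[
h^0(A)\leq\sum_{0\leq j\leq\nu}h^0(A(-j)|_{Z'})\leq(\nu+1)\,h^0(A|_{Z'}).
\]
If $k=1$ then $h^0(A|_{Z'})=\rho\,(Z\cdot H)$. If $k>1$ one uses (i) and induction.
\end{proof}

\section{Some auxiliary results}\label{S:aux}

\subsection{Fixed divisors}
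Let $D\in|dH|$ be normal and let $U\subset V_j$ be a subspace whose elements do not all vanish on $D$. The \emph{fixed divisor} of $U$ on $D$ is the largest Weil divisor $Y$ such that $Y\leq\dv(g|_D)$ for every $g\in U$ with $g|_D\neq0$.

\begin{lem}\label{L:fixed}
Let $1\leq j\leq d$, let $U\subset V_j$ be as above, of codimension $c$, and let $Y$ be its fixed divisor on $D$.

\emph{(i)} One has $c\geq N(j,\min\{e(Y),j+1\})$.

\emph{(ii)} If $j\geq\lfloor d/4\rfloor$ then $e(Y)\leq Kc/d^{n-2}$.
\end{lem}

\begin{proof}
Put $e:=e(Y)$. Regard $Y$ as the subscheme with ideal $\cO_D(-Y)$, and let $h_Y$ be its Hilbert function in the ambient projective space. Then $c\geq h_Y(j)$. For a general hyperplane $P$ one has $h_Y(i)-h_Y(i-1)\geq h_{Y\cap P}(i)$. Cutting by $n-2$ general hyperplanes, we get a scheme $Z$ of length $e$ on a smooth irreducible curve $C$ of degree $s:=dh$, and
\begin{equation}\label{hilb}
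h_Y(j)\ \geq\ \sum_{i=0}^{j}\binom{j-i+n-3}{n-3}h_Z(i).
\end{equation}
Assertion (i) follows from $h_Z(i)\geq\min\{i+1,e\}$.

For (ii), project $C$ birationally onto a plane curve $\overline C$ of degree $s$, isomorphically near $Z$. Let $\overline Z$ be the image of $Z$; then $h_Z\geq h_{\overline Z}$. We have $e\leq d^2h\leq s^2$. The forms of degree $2s$, taken modulo the equation of $\overline C$, form a space of dimension $3(s^2+s)/2>e$. Hence $\overline Z$ lies in a complete intersection of type $(s,2s)$, and $h_{\overline Z}(3s)=e$.

Now $h_{\overline Z}(i)/\binom{i+2}{2}$ is a non-increasing function of $i$. This weak form of Macaulay's theorem is seen as follows. Replace the ideal of $\overline Z$ by an initial monomial ideal, and give a pair of monomials $(m,x_lm)$ a weight equal to the exponent of $x_l$ in $x_lm$. A monomial of degree $i$ is the first member of pairs of total weight $i+3$. A monomial of degree $i+1$ is the second member of pairs of total weight $i+1$. Since the divisors of a standard monomial are standard, $(i+1)h_{\overline Z}(i+1)\leq(i+3)h_{\overline Z}(i)$, as claimed.

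Consequently $h_Z(i)\geq e\,(i/3s)^2$ for $i\leq j$, and \eqref{hilb} gives $c\geq e\,j^n/(Kd^2)$.
\end{proof}

The proof of (i) also shows that any subvariety of $X$ of dimension $n-2$ and degree $e$ imposes at least $N(d,\min\{e,d+1\})$ conditions on $V_d$.

\subsection{Singularities of subsheaves}
Let $A\subset E$ be a saturated subsheaf of rank $q$, and put
\[
\Delta(A):=q\,\mu(E)-\deg A\ \in\ \tfrac1{rh}\mathbb Z .
\]
By stability, $\Delta(A)>0$ if $0<q<r$. Over the locus where $E$ is locally free, the inclusion induces a map $\omega_A:\det A\to\bigwedge^qE$, which vanishes in codimension $\geq2$. We denote by $m_y(A)$ its order of vanishing at a point $y$.

\begin{lem}\label{L:moduli}
Let $\kk$ be a field. Every saturated subsheaf $A\subset E$ is defined over an extension of $\kk$ of transcendence degree at most $K(\Delta(A)+1)^n$.
\end{lem}

\begin{proof}
We may assume $0<\rk A<r$. Stability gives $\mu_{\min}(A)\geq\mu(E)-\Delta(A)$ and $\mu_{\max}(E/A)\leq\mu(E)+\Delta(A)$. By Lemma~\ref{L:gm}(ii), the tangent space $\mathrm{Hom}(A,E/A)$ of the Quot scheme has dimension at most $K(\Delta(A)+1)^n$. This bounds the dimension of the locus of the point $[E/A]$ over $\kk$.
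\end{proof}

At a special point, $m_y(A)$ cannot be bounded in terms of $\Delta(A)$, $n$, $h$ and $r$ (Example~\ref{E:linear}). The situation is different at a general point of a divisor.

\begin{prop}\label{P:mult}
Let $y\in X$ be a point whose locus $T$ over some field $\kk$ has dimension $\geq n-1$. Then, for every saturated subsheaf $A\subset E$:

\emph{(i)} $m_y(A)\leq h\,(\Delta(A)+r^2)$;

\emph{(ii)} $m_y(A)\leq hr\,\Delta(A)$.
\end{prop}

Part (ii) is the source of the number $d/r$ in Theorem~\ref{T:moving}. Its proof starts with a count of parameters of the kind used in \cite{BK11}. It continues with the chain argument which is standard for polyhedra defined by submodular functions, cf.\ Edmonds \cite{Ed70}.

\begin{proof}
(i) Let $L$ be a very general linear space of codimension $n-1$ through $y$. Every linear space of this codimension meets $T$, so $L$ is a generic point of the Grassmannian over $\kk$. Thus $\Gamma:=X\cap L$ is a smooth curve along which $E$ is locally free, and $\mu_{\max}(E|_\Gamma)\leq\mu(E)+r$ by Lemma~\ref{L:gm}(i). Moreover $\omega_A|_\Gamma\neq0$. The saturation of $A|_\Gamma$ has degree at least $\deg A+m_y(A)/h$, and (i) follows.

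(ii) Fix real numbers $0<t<1/h$ and $\eta>0$. Let $(y_1,\dots,y_M)$ be a generic point of $T^M$ over $\kk$, where $M\geq r$. For $w$ in the simplex $\{w_i\geq0,\ \sum w_i=t\}$ put
\[
f_w(A):=\sum_i w_i\,m_{y_i}(A)-\Delta(A).
\]
Let $\Pi$ be the set of points $w$ of the simplex such that $f_w(A)\leq\eta$ for all saturated $A\subset E$.

\smallskip
\emph{Step 1: $\Pi$ is a non-empty polytope if $M\gg0$.} By (i), $f_w(A)\leq r^2-(1-th)\Delta(A)$. So $f_w(A)<0$ on the whole simplex unless $\Delta(A)\leq\Delta_0:=r^2/(1-th)$. The subsheaves with $\Delta(A)\leq\Delta_0$ give only finitely many distinct inequalities, again by (i). By Lemma~\ref{L:moduli}, each of them is defined over an extension of $\kk$ of transcendence degree at most a number $M_0$ independent of $M$. All but at most $M_0$ of the $y_i$ remain generic points of $T$ over this extension. At these points $m_{y_i}(A)=0$, since $\dim T\geq n-1$. For $w=(t/M,\dots,t/M)$ we get $f_w(A)\leq M_0(\Delta_0+r^2)/M$, which is $\leq\eta$ for $M\gg0$.

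\smallskip
\emph{Step 2: supermodularity.} The saturated subsheaves of $E$ form a lattice, in which $A\vee A'$ is the saturation of $A+A'$. We claim that, for every $w$ in the simplex,
\begin{equation}\label{super}
f_w(A\cap A')+f_w(A\vee A')\ \geq\ f_w(A)+f_w(A').
\end{equation}
Blow up the points $y_i$, with exceptional divisors $\mathcal E_i$. The saturated subsheaf of the pull-back of $E$ determined by $A$ has determinant $\det A\otimes\cO(\sum m_{y_i}(A)\mathcal E_i)$. Hence the difference of the two sides of \eqref{super} is the value, on an effective divisor, of the linear form
\[
\Theta+\sum a_i\mathcal E_i\longmapsto\deg\cO_X(\Theta)+\sum a_iw_i\qquad(\Theta\text{ pulled back from }X).
\]
This form is non-negative on the $\mathcal E_i$. It is non-negative on the strict transform of an effective divisor $\Theta$, because $\mathrm{mult}_{y_i}\Theta\leq h\deg\cO_X(\Theta)$ and $th<1$. The claim follows.

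\smallskip
\emph{Step 3: a vertex $w$ of $\Pi$ has at most $r$ non-zero coordinates.} Let $\mathcal T:=\{A\mid f_w(A)=\eta\}$. By \eqref{super}, $\mathcal T$ is closed under $\cap$ and $\vee$, and \eqref{super} is an equality on $\mathcal T$. As $f_w(0)=f_w(E)=0$, a maximal chain $A_1\subset\dots\subset A_l$ in $\mathcal T$ has $l\leq r-1$ (with $l=0$ if $\mathcal T$ is empty).

Assume that $w$ has more than $r$ non-zero coordinates. Then there is a vector $u\neq0$, supported on these coordinates, such that $\sum u_i=0$ and the function $\lambda(A):=\sum u_im_{y_i}(A)$ vanishes on $A_1,\dots,A_l$. Applying \eqref{super} to $w\pm\tau u$ for small $\tau>0$, one finds that
\[
\lambda(A\cap A')+\lambda(A\vee A')=\lambda(A)+\lambda(A')\qquad\text{for }A,A'\in\mathcal T .
\]
Let $A\in\mathcal T$. By the maximality of the chain, $A_1\subset A\subset A_l$, and $(A\cap A_j)\vee A_{j-1}$ equals $A_{j-1}$ or $A_j$. Therefore
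\[
\lambda(A\cap A_j)-\lambda(A\cap A_{j-1})=\lambda\bigl((A\cap A_j)\vee A_{j-1}\bigr)-\lambda(A_{j-1})=0,
\]
and $\lambda(A)=\lambda(A_1)=0$. It follows that $w\pm\tau u\in\Pi$ for small $\tau$, so $w$ is not a vertex.

\smallskip
\emph{Step 4.} The automorphisms of $\CC$ over $\kk$ realize all permutations of the $y_i$, so $\Pi$ is invariant under permutations of the coordinates. By Step 3 and convexity, it contains the point with $w_1=\dots=w_r=t/r$ and the other coordinates zero. Since $y_1$ is conjugate to $y$, we obtain $(t/r)\,m_y(A)\leq\Delta(A)+\eta$ for every $A$. Let $\eta\to0$ and $t\to1/h$.
\end{proof}

\section{Lifting destabilizing subsheaves}\label{S:lift}

The key point is that the second fundamental form vanishes on the syzygies of a large subspace of $U$. This is where the hypothesis $n\geq3$ is essential.

\begin{prop}\label{P:primitive}
There is $\varepsilon=\varepsilon(n,h,r)>0$ such that the following holds for large $d$. Let $D\in|dH|$ be normal, let $U\subset V_d$ be a subspace of codimension $c\leq\varepsilon d^n$, let $W$ be a reflexive sheaf on $D$ satisfying \eqref{W}, and let $\sigma:M_U\to W$ be a morphism. Then there is a linear map $\varphi$ from $U$ to the space of rational sections of $W$ such that
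\begin{equation}\label{prim}
\sigma\Bigl(\sum g_i\otimes a_i\Bigr)=\sum a_i\,\varphi(g_i)
\end{equation}
for every local section $\sum g_i\otimes a_i$ of $M_U$, and
\[
\dim\varphi(U)\leq Kd\,(1+c/d^{n-1})^{n-1}.
\]
\end{prop}

\begin{proof}
Put $j:=\lfloor d/4\rfloor$ and $a:=r^2+1$; we may assume $a\leq d-j$. Let $Y_U$ be the fixed divisor of $U$ on $D$. Choose general linear forms $\ell_1,\dots,\ell_{d-j}$, let $\ell$ be their product, and let $P_i:=D\cap\{\ell_i=0\}$. The $P_i$ are normal varieties of dimension $n-2\geq1$, not contained in $Y_U$. By Lemma~\ref{L:gm}, the sheaves $W_i:=(W|_{P_i})^{**}$ satisfy
\[
\mu_{\max}(W_i)<a,\qquad h^0(W_i)\leq Kd .
\]

Outside a subset of codimension 2 of $D$, the sheaf $M_U$ is the kernel of the epimorphism of bundles $U\otimes\cO_D\to\cO_D(d)(-Y_U)$. If $u\in V_j$ and $\ell u\in U$, the image of $\ell u$ under this epimorphism vanishes along $P_i$. Thus $\ell u$ is a section of $M_U|_{P_i}$ outside a subset of codimension 2 of $P_i$. Applying $\sigma$, we get a section $w_i(u)\in H^0(W_i)$. The space
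\[
U_1:=\{u\in V_j\mid \ell u\in U,\ \ w_1(u)=\dots=w_a(u)=0\}
\]
has codimension at most $c+Kd$ in $V_j$. It is therefore non-zero if $\varepsilon$ is small and $d$ is large.

Let $u\in U_1$ and $i>a$. The section $w_i(u)$ vanishes along $P_i\cap P_1,\dots,P_i\cap P_a$, where it agrees with $w_1(u),\dots,w_a(u)$. Since $H^0(W_i(-a))=0$, we conclude that
\begin{equation}\label{wi}
w_i(u)=0\qquad\text{for all }u\in U_1\text{ and all }i .
\end{equation}

Choose $0\neq u\in U_1$. It does not vanish on $D$, because $j<d$. Define
\[
\varphi(g):=\sigma\Bigl(g\otimes1-\ell u\otimes\frac{g}{\ell u}\Bigr),\qquad g\in U .
\]
Then \eqref{prim} holds. The product $\ell u\,\varphi(g)=\sigma(g\otimes\ell u-\ell u\otimes g)$ is a regular section of $W(d)$. Its restriction to $P_i$ is $-g\,w_i(u)$, which is zero by \eqref{wi}. Hence $u\,\varphi(g)$ is regular, that is, the poles of $\varphi(g)$ are bounded by $\dv(u|_D)$.

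We check that $\varphi$ does not depend on $u$. Let $\varphi'$ be obtained from $0\neq u'\in U_1$. By \eqref{prim}, there is a rational section $w$ of $W(-d)$ such that $\varphi(g)-\varphi'(g)=g\,w$ for all $g\in U$. The poles of $w$ are bounded by $\dv(uu'|_D)+Y_U$. Moreover $Y_U\leq\dv(u|_D)$, since $\ell u\in U$ and no $P_i$ is contained in $Y_U$. Thus $u^2u'w\in H^0(W(3j-d))$. This space is zero, because $3j<d$ and $\mu_{\max}(W)\leq0$.

Consequently $\varphi(U)\subset H^0(W(Y))$, where $Y$ is the fixed divisor of $U_1$ on $D$ and $W(Y)$ is the reflexive twist. By Lemma~\ref{L:fixed}(ii),
\[
\mu_{\max}(W(Y))\leq\frac{e(Y)}{dh}\leq K\,(1+c/d^{n-1}).
\]
It remains to apply Lemma~\ref{L:gm}(ii) on $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lift}]
We use the notation of Section~\ref{S:standard}. Let $s$ be the integer part of the bound for $\dim\varphi(U)$ in Proposition~\ref{P:primitive}. Since $d\,(c/d^{n-1})^{n-1}=c\,(c/d^n)^{n-2}\leq c$, we have $s\leq K(c+d)$.

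\smallskip
\emph{Step 1: a subfamily on which $\sigma$ vanishes.} Consider the $s$-fold fibre product of $\cD$ over $B$ and the morphism
\[
\Phi^s:\cD\times_B\dots\times_B\cD\longrightarrow\mathbb G^s .
\]
At a very general point $(x_1,\dots,x_s,b)$, the kernel of its differential is $U'/\CC f$, where
\[
U'=\{g\in U\mid g(x_i)=0\ \text{ and }\ \sigma_{x_i}(g)=0\ \text{ for all }i\}.
\]
If $g(x_i)=0$, then $\sigma_{x_i}(g)=\varphi(g)(x_i)$ by \eqref{prim}. As $\dim\varphi(U)\leq s$, no non-zero element of $\varphi(U)$ vanishes at the $s$ general points $x_i$. Hence
\[
U'=\{g\in\ker\varphi\mid g(x_1)=\dots=g(x_s)=0\}.
\]
It follows that $\dim U/U'\leq2s$, and that $\sigma$ vanishes on $M_{U'}\subset M_U$.

Let $B'$ be the component through $(x_1,\dots,x_s,b)$ of the fibre of $\Phi^s$. It embeds in $B$. By generic smoothness, after shrinking it we may assume that it is smooth, with affine tangent space $U'$ at $b$. What we have just said about $U'$ holds at every very general point of $B'$. Let $\Sigma'$ be the closure of the image of $B'$ in $\Sigma$. It has codimension at most $2s$ in $\Sigma$.

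The codimension of $U'$ in $V_d$ is at most $K(c+d)$. If $\varepsilon$ is small and $d$ is large, it follows that $\dim B'>0$ and, by Lemma~\ref{L:fixed}(ii), that the fixed divisor $Y'$ of $U'$ satisfies
\begin{equation}\label{half}
e(Y')<d^2h/2 .
\end{equation}

Let $\cD'$ be the part of $\cD$ lying over $B'$, and let $X'\subset\mathbb G$ be the closure of $\Phi(\cD')$. The variety $\cD'$ dominates $X$, and on $\cD'$ the differential of $\Phi$ vanishes generically on $\ker\mathrm dp$. So the projection $\psi:X'\to X$ is surjective and generically finite, say of degree $\delta$.

\smallskip
\emph{Step 2: $\delta=1$.} Let $S\subset X$ be a general linear section of dimension 2. By Bertini's theorem $\psi^{-1}(S)$ is an irreducible surface. Let $S'$ be a desingularization of it and let $H'$ be the pull-back of $H$, so that $H'^2=\delta h$. For general $b\in B'$, the map $\Phi$ lifts the smooth irreducible curve $C_b:=D_b\cap S$ to a curve $C'_b\subset S'$. These curves are algebraically equivalent, and $C'_b\cdot H'=dh$.

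Fix a very general $b\in B'$, a general $g\in U'$, and an analytic arc $b(t)$ in $B'$ with $b(0)=b$ and tangent vector $g$. The divisor of $g$ on $C_b$ is the sum of $Y'\cap S$ and of $d^2h-e(Y')$ distinct points, each of which is a general point of $C_b$. Let $x$ be one of them. For small $t\neq0$ the curves $C_b$ and $C_{b(t)}$ meet at a point $x_t$ close to $x$.

As $x$ is not a base point of $U'$, the map $p:\cD'\to X$ is a submersion at $(x,b)$. So, in an analytic neighbourhood of $(x,b)$, the map $\Phi$ factors through $p$. In particular $\Phi(x_t,b)=\Phi(x_t,b(t))$. This gives a point of $C'_b\cap C'_{b(t)}$, because $S'\to\psi^{-1}(S)$ is an isomorphism near the general point $\Phi(x,b)$. By \eqref{half},
\[
(C'_b)^2=C'_b\cdot C'_{b(t)}\ \geq\ d^2h-e(Y')\ >\ d^2h/2 .
\]
The Hodge index theorem gives $(dh)^2\geq(C'_b)^2\,\delta h$. Hence $\delta<2$.

\smallskip
Thus $X'$ is a rational section of $\mathbb G\to X$. It defines a saturated subsheaf $A\subset E$ such that, for general $b\in B'$, the saturation of $A|_{D_b}$ is $F_b$.
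\end{proof}

\section{The codimension of the non-stable locus}\label{S:proof}

A subsheaf $A$ of $E$ can destabilize $E$ on $D$ only if $\omega_A$ vanishes along a divisor of $D$. We compare this divisor with the fixed divisor of the tangent space of the family. The device of differentiating with respect to the parameters is borrowed from Ein, K\"uchle and Lazarsfeld \cite{EKL95}.

\begin{lem}\label{L:gain}
Let $\Sigma'\subset|dH|$ be an irreducible subvariety of positive dimension. Assume that its very general member $D$ is normal, and that a fixed subsheaf $A\subset E$ destabilizes $E$ on $D$. Let $Y$ be the fixed divisor on $D$ of the affine tangent space of $\Sigma'$ at $D$. Then there is a subvariety $Y_0$ of dimension $n-2$, contained in all the members of $\Sigma'$, such that for general $y\in Y_0$
\[
dh\,\Delta(A)\leq m_y(A)\,e(Y).
\]
\end{lem}

\begin{proof}
Let $\sum\gamma_iY_i$ be the divisorial part of the zero scheme of $\omega_A|_D$. The saturation of $A|_D$ has degree $\deg A+\sum\gamma_ie(Y_i)/(dh)$. Hence
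\begin{equation}\label{gain}
0<dh\,\Delta(A)\leq\sum\gamma_i\,e(Y_i).
\end{equation}
Each $Y_i$ is one of the finitely many components of dimension $n-2$ of the closure of the zero locus of $\omega_A$. As $D$ is very general, $Y_i$ lies on all the members of $\Sigma'$. Its multiplicity $\nu_i$ in $Y$ is therefore positive. Let $m_i$ be the value of $m_y(A)$ at a general $y\in Y_i$. We claim that
\[
\gamma_i\leq m_i\nu_i .
\]
Together with \eqref{gain} this proves the lemma: take for $Y_0$ a component with the largest $m_i$.

Choose analytic coordinates $(x,z,v_1,\dots,v_{n-2})$ on $X$ at a general point of $Y_i$, such that $Y_i=\{x=z=0\}$ and the members of $\Sigma'$ close to $D$ have equations $z=\zeta(b,x,v)$. Here $b$ stands for local coordinates on $\Sigma'$. For a holomorphic function $w(x,z,v)$, let $o(w)$ be the largest power of $x$ dividing
\[
\widetilde w(b,x,v):=w(x,\zeta(b,x,v),v).
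\]
Since $D$ is general, $o(w)\geq\gamma_i$ for each component $w$ of $\omega_A$.

The restriction to $D$ of a tangent vector of $\Sigma'$ is, up to a unit, the corresponding derivative of $\zeta$. So there is a derivation $\partial$ in the variables $b$ such that $\partial\zeta$ is not divisible by $x^{\nu_i+1}$. For any $w$, the identities
\[
\partial\widetilde w=\widetilde{w_z}\,\partial\zeta,\qquad \partial_x\widetilde w=\widetilde{w_x}+\widetilde{w_z}\,\partial_x\zeta
\]
show that $o(w_z)\geq o(w)-\nu_i$, and then that $o(w_x)\geq o(w)-\nu_i$. Some derivative of order $m_i$ in $x,z$ of some component of $\omega_A$ does not vanish identically on $Y_i$. For this derivative $o=0$, whence $0\geq\gamma_i-m_i\nu_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:moving}]
Put $c:=\codim\Sigma$ and $e_0:=\lceil d/r\rceil$. We may assume that $c\leq N(d,e_0)\leq Kd^{n-1}$. By enlarging the constant in the statement, we may also assume that $d$ is large. Let $\kk$ be a field over which $\Sigma$ is defined. Theorem~\ref{T:lift} gives a subsheaf $A$ and a subvariety $\Sigma'\subset\Sigma$, passing through a generic point of $\Sigma$ over $\kk$, with
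\[
\codim\Sigma'\leq c+Kd .
\]
Let $D$ be a very general member of $\Sigma'$. It is a generic point of $\Sigma$ over $\kk$.

No subvariety $Y_0\subset D$ of dimension $n-2$ is defined over $\kk$, for otherwise it would lie on all the members of $\Sigma$. The locus over $\kk$ of a very general point $y\in Y_0$ thus contains $Y_0$ strictly, and \emph{Proposition~\ref{P:mult} applies to $y$.}

We first bound $\Delta(A)$. Let $Y'$ be the fixed divisor of the affine tangent space of $\Sigma'$ at $D$. Since $r\geq2$, we have $N(d,\lfloor3d/4\rfloor)-N(d,e_0)\geq d^{n-1}/K$. For large $d$ this forces $\codim\Sigma'<N(d,\lfloor3d/4\rfloor)$, so $e(Y')\leq3d/4$ by Lemma~\ref{L:fixed}(i). Lemma~\ref{L:gain} and Proposition~\ref{P:mult}(i) give
\[
dh\,\Delta(A)\leq\tfrac34\,dh\,(\Delta(A)+r^2),\qquad\text{that is,}\qquad\Delta(A)\leq3r^2 .
\]

By Lemma~\ref{L:moduli}, $A$ is defined over a field $\kk'\supset\kk$ of transcendence degree at most $K$ over $\kk$. Let $\Sigma''$ be the locus of $D$ over $\kk'$. Then $\codim\Sigma''\leq c+K$, and $A$ destabilizes $E$ on every member of $\Sigma''$ which is generic over $\kk'$. Let $Y''$ be the fixed divisor of the affine tangent space of $\Sigma''$ at $D$. We apply Lemma~\ref{L:gain} to $\Sigma''$, this time with Proposition~\ref{P:mult}(ii):
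\[
dh\,\Delta(A)\leq hr\,\Delta(A)\,e(Y'').
\]
As $\Delta(A)>0$, we get $e(Y'')\geq e_0$. Lemma~\ref{L:fixed}(i) now gives $c+K\geq N(d,e_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:codim}]
The subset in the statement is closed, by the openness of normality and of stability \cite{Ma76}. Let $\Sigma$ be one of its irreducible components.

Assume, firstly, that the general member of $\Sigma$ is normal. Then $\Sigma$ is a non-stable family. If its members contain a common subvariety $Y_0$ of dimension $n-2$, then $\codim\Sigma\geq N(d,1)$ by the observation following Lemma~\ref{L:fixed}. Equality forces $Y_0$ to have degree 1 and $\Sigma$ to consist of all the divisors containing $Y_0$. If there is no such $Y_0$, Theorem~\ref{T:moving} gives
\[
\codim\Sigma\geq N(d,\lceil d/r\rceil)-K>N(d,1)
\]
for large $d$.

Assume, now, that the general member $D=\{f=0\}$ of $\Sigma$ is not normal. By Serre's criterion its singular locus has dimension $\geq n-2$. Choose a component $\mathcal Y\subset X\times\Sigma$ of the relative singular locus which dominates $\Sigma$ with fibres of dimension $\geq n-2$. By generic smoothness, at a general point $x$ of the fibre over $D$, every tangent vector $g$ of $\Sigma$ lifts to a tangent vector $(v,g)$ of $\mathcal Y$. Then $\mathrm df_x(v)+g(x)=0$ and $\mathrm df_x=0$, so $g(x)=0$. The affine tangent space of $\Sigma$ therefore vanishes on a subvariety of dimension $n-2$, and $\codim\Sigma\geq N(d,1)$.
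\end{proof}

\section{Examples}\label{S:examples}

In this section $X=\PP^n$, $n\geq3$, and the integers $r\geq2$ and $d\geq1$ are arbitrary. We use the fact that a saturated subsheaf of degree 0 of a trivial bundle is a trivial direct summand.

\begin{exa}\label{E:linear}
Let $\Lambda=\{x_0=x_1=0\}$ and $m\geq\max\{d,r\}$. Choose forms $w_1,\dots,w_{r-1}$ of degree $2m-1$, linearly independent modulo $(x_0^m,x_1^m)$ and not all vanishing on $\Lambda$. Define $E$ by the exact sequence
\[
0\longrightarrow\cO(1-2m)\xrightarrow{(w_1,\dots,w_{r-1},\,x_0^m,\,x_1^m)}\cO^{\oplus r-1}\oplus\cO(1-m)^{\oplus2}\longrightarrow E\longrightarrow0 .
\]
The first map vanishes in codimension $\geq3$, so $E$ is reflexive, with $c_1(E)=1$. The choice of the $w_i$ gives $\mathrm{Hom}(E,\cO)=0$. There is an exact sequence
\[
0\longrightarrow\cO^{\oplus r-1}\longrightarrow E\longrightarrow\mathcal I(1)\longrightarrow0,\qquad\mathcal I=(x_0^m,x_1^m).
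\]
The sheaf $E$ is stable. Indeed, let $A'\subset E$ be saturated, of rank $q<r$, with $c_1(A')\geq1$. Then $A'\cap\cO^{\oplus r-1}$ has rank $q-1$ and degree 0, so it is a direct summand. The induced map $\cO^{\oplus r-q}\to E/A'$ is an isomorphism in codimension 1, which contradicts $\mathrm{Hom}(E,\cO)=0$.

For $A=\cO^{\oplus r-1}$ we have $\Delta(A)=(r-1)/r$, and $\omega_A$ vanishes to order $m$ along $\Lambda$. On a normal hypersurface $D\supset\Lambda$ of degree $d$, the saturation of $A|_D$ has degree at least $m/d\geq1$, so $E|_D$ is not even semistable. The general hypersurface containing $\Lambda$ is normal. These hypersurfaces thus form a non-stable family of codimension $\binom{d+n-2}{n-2}$.
\end{exa}

\begin{exa}\label{E:pencil}
Let $P=\{z=0\}$ be a hyperplane, let $e:=\lceil d/r\rceil$, and let $u,v$ be general forms of degree $e$ on $P$. Let $L$ be the $r$-dimensional space spanned by $u^{r-1},u^{r-2}v,\dots,v^{r-1}$, and put
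\[
E:=\ker\bigl(L\otimes\cO\longrightarrow\cO_P((r-1)e)\bigr).
\]
The sheaf $E$ is reflexive, with $c_1(E)=-1$ and $H^0(E)=0$. Every non-zero subsheaf of $E$ therefore has degree $\leq-1$, and $E$ is stable.

For general $t\in\CC$, let $Y_t:=\{u=tv\}\subset P$. Let $L_t\subset L$ be the hyperplane of multiples of $u-tv$, and $A_t:=E\cap(L_t\otimes\cO)$. Then $\rk A_t=r-1$, $c_1(A_t)=-1$ and $\Delta(A_t)=1/r$. Near a general point of $Y_t$, the quotient $E/A_t$ is the ideal $(z,u-tv)$. So $\omega_{A_t}$ vanishes to order 1 along $Y_t$, and Proposition~\ref{P:mult}(ii) is an equality.

If $D\supset Y_t$ is a normal hypersurface of degree $d$, saturating $A_t|_D$ increases its degree by at least $e/d\geq1/r$. Hence $E|_D$ is not stable. The general hypersurface of degree $d$ containing $Y_t$ is normal, and contains only finitely many members of the pencil. As $t$ varies, we obtain a non-stable family of codimension
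\[
N(d,\lceil d/r\rceil)-1,
\]
whose base locus $\{z=u=v=0\}$ has dimension $n-3$. For $d\leq r$ this codimension is $\binom{d+n-2}{n-2}-1$, so the conclusion of Theorem~\ref{T:codim} fails in these degrees.
\end{exa}

\begin{rmk}
On $\PP^n$, $n\geq4$, one can say more about smooth hypersurfaces. A non-stable family $\Sigma$ whose general member is smooth satisfies
\[
\codim\Sigma\geq\binom{d+n-1}{n-1}-Kd .
\]
To see this, we may assume that $d$ is large and $\codim\Sigma\leq\binom{d+n-1}{n-1}$. By Lemma~\ref{L:gain}, the members of the subfamily $\Sigma'$ of Theorem~\ref{T:lift} contain a common subvariety $Y_0$ of dimension $n-2$. By the Lefschetz theorem $Y_0$ has degree $\geq d$, so $\codim\Sigma+Kd\geq N(d,d)=\binom{d+n-1}{n-1}-1$.

The leading term is optimal. In Example~\ref{E:pencil}, replace $L$ by a general $r$-dimensional space of forms of degree $d$ on $P$. If $0\neq f|_P\in L$, the rank one subsheaf $E\cap(f|_P\otimes\cO)\simeq\cO(-1)$ destabilizes $E$ on $\{f=0\}$ whenever this hypersurface is normal. These hypersurfaces form a family of codimension $\binom{d+n-1}{n-1}-r$, with smooth general member.
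\end{rmk}

\end{document}
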